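\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\newcommand{\ve}{\boldsymbol}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\begin{document}
\title[The Bowman-Bradley theorem for $q$-zeta values and Eisenstein series]
{The Bowman-Bradley theorem for multiple $q$-zeta values and multiple Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
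 Zagier's formula for $\zeta(3,1,\ldots,3,1)$, and its extension by Bowman and Bradley
 to sums with twos inserted, evaluate multiple zeta values in terms of powers of $\pi$.
 We prove exact $q$-analogues in which the powers of $\pi$ become quasimodular forms,
 and we show that the same identities hold for multiple Eisenstein series summed directly over the lattice.
 Both results come from one identity for a finite product of $2\times2$ matrices.
\end{abstract}
\maketitle

\section{Introduction}
An \emph{index} is a finite sequence $\ve{k}=(k_1,\ldots,k_r)$ of positive integers,
and its \emph{weight} is $k_1+\cdots+k_r$.
It is \emph{admissible} if $r=0$ or $k_1\ge2$, in which case it defines the multiple zeta value
\[
 \zeta(\ve{k})=\sum_{l_1>\cdots>l_r>0}\frac{1}{l_1^{k_1}\cdots l_r^{k_r}}.
\]
For this and all similar sums, a superscript $\star$ means that the strict inequalities between the
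summation variables are replaced by weak ones, and the empty index has value $1$.
Braces with an exponent indicate repetition, so that $\{3,1\}^2=(3,1,3,1)$.
We write $\ve{k}\sh\ve{k}'$ for the formal sum of all interleavings of the entries of
$\ve{k}$ and $\ve{k}'$, and extend functions of indices linearly. For instance,
\[
 (2)\sh(3,1)=(2,3,1)+(3,2,1)+(3,1,2).
\]

Euler's evaluation of $\zeta(2j)$ implies that $\zeta(\{2j\}^n)$ is a rational multiple of $\pi^{2jn}$.
Zagier~\cite{Zag} conjectured, and Borwein-Bradley-Broadhurst-Lison\v{e}k~\cite{BBBL1,BBBL2} proved, that
\begin{equation}\label{eq:zagier}
 \zeta(\{3,1\}^n)=4^{-n}\zeta(\{4\}^n)=\frac{2\pi^{4n}}{(4n+2)!}.
\end{equation}
Bowman-Bradley~\cite{BB1} extended this to
\[
 \zeta\bigl(\{2\}^m\sh\{3,1\}^n\bigr)=\binom{m+2n}{m}\frac{\pi^{2m+4n}}{(2n+1)(2m+4n+1)!},
\]
and in \cite{BB2} they expressed $\zeta(\{3,1\}^n,3)$ in terms of Riemann zeta values.
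Kondo-Saito-Tanaka~\cite{KST} showed that
$\zeta^\star(\{2\}^m\sh\{3,1\}^n)$ also lies in $\Q\pi^{2m+4n}$.

Many relations among multiple zeta values, including duality and the sum formula,
have $q$-analogues (Bradley~\cite{Bra}),
and the usual $q$-analogue of $\zeta(\{2\}^m)$ is a quasimodular form (Andrews-Rose~\cite{AR}).
Bradley~\cite{Bra} raised the problem of finding a $q$-analogue of \eqref{eq:zagier}.
We solve this problem, together with its Bowman-Bradley extension, in the following model. Put
\[
 \kappa(x)=\frac{1+x}{2(1-x)},\qquad z(x)=\frac{x}{(1-x)^2}=\kappa(x)^2-\frac14,
\]
let $f_{2j}=z^j$ and $f_{2j+1}=z^j\kappa$, and for $0<|q|<1$ and admissible $\ve{k}$ define
\[
 \zeta_q(\ve{k})=\sum_{l_1>\cdots>l_r>0}f_{k_1}(q^{l_1})\cdots f_{k_r}(q^{l_r}).
\]
The series converges absolutely, and dominated convergence gives
$(1-q)^{k_1+\cdots+k_r}\zeta_q(\ve{k})\to\zeta(\ve{k})$ as $q\uparrow1$.
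When all entries are at least $2$, these are the values of Okounkov~\cite{Oko} up to powers of $2$;
we have simply kept his formula for the entry $1$.
The normalization differs from Bradley's, but the values belong to the standard algebra of
$q$-analogues described by Bachmann-K\"uhn~\cite{BK}.

We also consider multiple Eisenstein series, which go back to Gangl-Kaneko-Zagier~\cite{GKZ}.
Let $\Im\tau>0$, order the points $\mu\tau+\nu$ of $\Z\tau+\Z$ lexicographically by $(\mu,\nu)$, and put
\[
 \Lambda_{M,N}=\{\mu\tau+\nu\succ0\mid 0\le\mu\le M,\ |\nu|\le N\}.
\]
For admissible $\ve{k}$, define
\begin{equation}\label{eq:G}
 G(\ve{k})=\lim_{M\to\infty}\lim_{N\to\infty}
 \sum_{\substack{\lambda_1\succ\cdots\succ\lambda_r\\ \lambda_1,\ldots,\lambda_r\in\Lambda_{M,N}}}
 \frac{1}{\lambda_1^{k_1}\cdots\lambda_r^{k_r}}.
\end{equation}
The limit exists even when some entries equal $1$ (Lemma~\ref{lem:limit}).
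In particular, $G(2j)$ is the Eisenstein series of weight $2j$ with constant term $\zeta(2j)$.
Our result is the following.

\begin{thm}[Main Theorem]\label{thm:main}
 Let $Z$ be either $\zeta_q$ or $G$. For all $m,n\in\Z_{\ge0}$, we have
 \begin{align*}
  Z\bigl(\{2\}^m\sh\{3,1\}^n\bigr)&=4^{-n}Z\bigl(\{2\}^m\sh\{4\}^n\bigr),\\
  Z\bigl(\{2\}^m\sh(\{3,1\}^n,3)\bigr)&=4^{-n}Z\bigl(\{2\}^m\sh\{4\}^n\sh(3)\bigr).
 \end{align*}
\end{thm}

Thus $\zeta_q(\{3,1\}^n)=4^{-n}\zeta_q(\{4\}^n)$, with no correction terms of lower weight.

\begin{cor}\label{cor:modular}
 Let $m,n\in\Z_{\ge0}$.
 \begin{enumerate}
  \item The values of $\zeta_q$ and $\zeta_q^\star$ at $\{2\}^m\sh\{3,1\}^n$ are sums of
   quasimodular forms for $\mathrm{SL}_2(\Z)$ of weights at most $2m+4n$.
  \item The values of $G$ and $G^\star$ at $\{2\}^m\sh\{3,1\}^n$ are quasimodular forms for
   $\mathrm{SL}_2(\Z)$ of weight $2m+4n$. They are modular forms when $m=0$.
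  \item For $Z=\zeta_q$ and $Z=G$, we have
   \[
    Z(\{3,1\}^n,3)=4^{-n}\sum_{j=0}^{n}(-1)^jZ(4j+3)Z(\{4\}^{n-j}).
   \]
 \end{enumerate}
\end{cor}

The closest earlier result concerns the shuffle-regularized Eisenstein series of
Bachmann-Tasaka~\cite{BT}, which are defined algebraically so as to satisfy the shuffle product.
For those series, the first identity of Theorem~\ref{thm:main} is a formal consequence of \cite{BT}
and a shuffle identity in \cite{BBBL2}, and we do not claim that consequence as new.
The sums \eqref{eq:G} are instead of the kind used in the harmonic regularization of
Bachmann~\cite{Bac}, and no shuffle product is built into their definition.

Our key identity, Theorem~\ref{thm:key}, is a $q$-deformation of the factorization into two
hypergeometric series found in \cite{BBBL1} and developed in \cite{BB2}.
Summing over one row of the lattice at a time is the method of \cite{GKZ}, and
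Lemma~\ref{lem:row} is a form of Bouillot's reduction of multitangent functions~\cite{Bou}.
The passage to star values is a matrix version of the algebraic identity of \cite{KST}.

\section{Reduction to an algebraic identity}
\subsection{Transfer matrices}
We treat $\zeta_q$, $\zeta$ and $G$ together by working with finite sums first.

\begin{defn}
 Let $\Lambda$ be a finite totally ordered set equipped with functions
 $w_k\colon\Lambda\to\C$ $(k\ge1)$ such that $w_{k+2}=w_2w_k$. Put
 \[
  Z_\Lambda(\ve{k})=\sum_{\lambda_1>\cdots>\lambda_r}w_{k_1}(\lambda_1)\cdots w_{k_r}(\lambda_r).
 \]
\end{defn}

\begin{ex}\label{ex:cases}
 We use three cases.
 \begin{itemize}
  \item The \emph{$q$-case}: $\Lambda=\{1,\ldots,N\}$ and $w_k(l)=f_k(q^l)$.
  \item The \emph{classical case}: $\Lambda=\{1,\ldots,N\}$ and $w_k(l)=l^{-k}$.
  \item The \emph{Eisenstein case}: $\Lambda=\Lambda_{M,N}$ and $w_k(\lambda)=\lambda^{-k}$.
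 \end{itemize}
 In the first two cases $\lim_\Lambda$ stands for $\lim_{N\to\infty}$,
 and in the third for $\lim_{M\to\infty}\lim_{N\to\infty}$.
\end{ex}

Let $\alpha$ and $\beta$ be indeterminates, and set
\[
 \xi=\alpha^2,\qquad\eta=\beta^2,\qquad c=\xi+\eta,\qquad d=4\xi\eta.
\]
We work in $\C[[\alpha,\beta]]$ and take all limits coefficientwise.
Since $c$ and $d$ are homogeneous and algebraically independent,
we may compare coefficients of $c^md^n$.

\begin{defn}
 For $\lambda\in\Lambda$, let
 \[
  Y(\lambda)=\begin{pmatrix}1+cw_2(\lambda)&w_3(\lambda)\\dw_1(\lambda)&1+cw_2(\lambda)\end{pmatrix},
 \]
 and let $Y_\Lambda$ be the product of these matrices, with $\lambda$ decreasing from left to right.
 We also put
 \[
  \Pi_\Lambda=\prod_{\lambda\in\Lambda}\bigl(1+\xi w_2(\lambda)\bigr)\bigl(1+\eta w_2(\lambda)\bigr),\qquad
  \Sigma_\Lambda=\sum_{\lambda\in\Lambda}
  \frac{w_3(\lambda)}{\bigl(1+\xi w_2(\lambda)\bigr)\bigl(1+\eta w_2(\lambda)\bigr)}.
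 \]
\end{defn}

\begin{lem}\label{lem:transfer}
 The coefficient of $c^md^n$ in the first row of $Y_\Lambda$ is
 \[
  \Bigl(Z_\Lambda\bigl(\{2\}^m\sh\{3,1\}^n\bigr),\ Z_\Lambda\bigl(\{2\}^m\sh(\{3,1\}^n,3)\bigr)\Bigr),
 \]
 and that in $(\Pi_\Lambda,\Pi_\Lambda\Sigma_\Lambda)$ is
 \[
  4^{-n}\Bigl(Z_\Lambda\bigl(\{2\}^m\sh\{4\}^n\bigr),\ Z_\Lambda\bigl(\{2\}^m\sh\{4\}^n\sh(3)\bigr)\Bigr).
 \]
\end{lem}

\begin{proof}
 Expand $Y_\Lambda$ as a sum over walks on two states, starting in the first.
 At each $\lambda$, the walk stays put with weight $1$ or $cw_2(\lambda)$,
 moves to the second state with weight $w_3(\lambda)$,
 or returns to the first with weight $dw_1(\lambda)$.
 Hence threes and ones alternate, beginning with a three, while twos occur anywhere.
 This proves the first assertion.
 The second follows from $(1+\xi w_2)(1+\eta w_2)=1+cw_2+dw_4/4$.
\end{proof}

Once the limits \eqref{eq:G} are known to exist, Theorem~\ref{thm:main} therefore follows from
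the statement below.

\begin{thm}[Main Theorem, matrix form]\label{thm:matrix}
 In each case of Example~\ref{ex:cases}, the first row of $Y_\Lambda$ converges to $(\Pi,\Pi\Sigma)$,
 where $\Pi=\lim_\Lambda\Pi_\Lambda$ and $\Sigma=\lim_\Lambda\Sigma_\Lambda$.
\end{thm}

\subsection{Reduction of the $q$-case to a finite identity}
Let $\eps$ satisfy $\eps^2=0$. When $\Lambda=\{1,\ldots,N\}$, write $(A_N,C_N)$ for the first row of
$Y_\Lambda$. Define $\varphi_0(\xi;\eps)=1$ and, for $i\ge1$,
\[
 \varphi_i(\xi;\eps)=\xi\bigl(w_2(i)+\eps w_3(i)\bigr)
 \prod_{l=1}^{i-1}\Bigl(1+\xi\bigl(w_2(l)+\eps w_3(l)\bigr)\Bigr).
\]
These terms telescope:
\begin{equation}\label{eq:telescope}
 \sum_{i=0}^{N}\varphi_i(\xi;\eps)=\prod_{l=1}^{N}\Bigl(1+\xi\bigl(w_2(l)+\eps w_3(l)\bigr)\Bigr).
\end{equation}

\begin{thm}\label{thm:key}
 In the $q$-case, for every $N\in\Z_{\ge0}$, we have
 \[
  A_N+(\xi-\eta)\eps C_N=\sum_{i+j\le N}\varphi_i(\xi;\eps)\varphi_j(\eta;-\eps).
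 \]
\end{thm}

This is proved in Section~\ref{sec:proof}. The rest of the present section derives everything else from it.

\begin{rem}\label{rem:classical}
 Theorem~\ref{thm:key} implies the same identity in the classical case.
 Indeed, put $q=e^{-\theta}$, replace $(\xi,\eta,\eps)$ by $(\theta^2\xi,\theta^2\eta,\theta\eps)$,
 and let $\theta\downarrow0$.
 We have $\theta^kf_k(q^l)\to l^{-k}$, and by Lemma~\ref{lem:transfer}
 each index acquires the power of $\theta$ equal to its weight.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:matrix} in the $q$-case and the classical case]
 The series $\sum_lw_2(l)$ and $\sum_lw_3(l)$ converge absolutely,
 and hence so does each coefficient of $\sum_i\varphi_i$.
 By \eqref{eq:telescope}, the right-hand side of Theorem~\ref{thm:key} tends to
 \begin{align*}
  &\prod_{l\ge1}\bigl(1+\xi w_2(l)+\eps\xi w_3(l)\bigr)\bigl(1+\eta w_2(l)-\eps\eta w_3(l)\bigr)\\
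  &\qquad=\Pi\cdot\Biggl(1+\eps\sum_{l\ge1}
  \biggl(\frac{\xi w_3(l)}{1+\xi w_2(l)}-\frac{\eta w_3(l)}{1+\eta w_2(l)}\biggr)\Biggr)
  =\Pi+(\xi-\eta)\eps\Pi\Sigma.
 \end{align*}
 Compare the coefficients of $1$ and $\eps$, and cancel $\xi-\eta$.
\end{proof}

\subsection{Products over a row of the lattice}
In this subsection, $\mathfrak{A}$ is a finite-dimensional unital $\C$-algebra,
$y_1,\ldots,y_K\in\mathfrak{A}$ with $y_1$ nilpotent, and
\[
 Y(w)=1+\sum_{k=1}^{K}y_kw^{-k}.
\]
We write $s^{y_1}=\exp(y_1\log s)$, using the principal logarithm; this is a polynomial in $\log s$.

\begin{lem}\label{lem:row}
 The limits
 \begin{align*}
  H_+(w)&=\lim_{N\to\infty}N^{-y_1}Y(w+N)\cdots Y(w+1),\\
  H_-(w)&=\lim_{N\to\infty}Y(w-1)\cdots Y(w-N)N^{y_1}
 \end{align*}
 exist and are holomorphic outside $\Z_{<0}$ and $\Z_{>0}$, respectively.
 The function $R(w)=H_+(w)Y(w)H_-(w)$ is a polynomial of degree at most $K$ in
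 $\kappa=\kappa(e^{2\pi iw})$, and this polynomial takes the value $e^{\mp\pi iy_1}$ at $\kappa=\pm1/2$.
\end{lem}

\begin{proof}
 We have $Y(w\pm l)=1\pm y_1/l+O(l^{-2})$ and $(l/(l-1))^{y_1}=1+y_1/l+O(l^{-2})$.
 Conjugation by $l^{y_1}$ costs only a power of $\log l$, so both
 \[
  l^{-y_1}Y(w+l)(l-1)^{y_1}\qquad\text{and}\qquad(l-1)^{-y_1}Y(w-l)l^{y_1}
 \]
 are $1+O(l^{-3/2})$, locally uniformly in $w$. This proves the first assertion.
 The relations $H_+(w)=H_+(w+1)Y(w+1)$ and $H_-(w+1)=Y(w)H_-(w)$ show that $R$ has period $1$.
 Its poles lie at the integers and have order at most $K$.

 Now let $|\Im w|\ge2$. The same computation gives
 \[
  (w+l)^{-y_1}Y(w+l)(w+l-1)^{y_1}=1+O(|w+l|^{-3/2})
 \]
 uniformly in $w$ and $l\in\Z$. Multiplying over $|l|\le N$, we obtain
 \[
  (w+N)^{-y_1}Y(w+N)\cdots Y(w-N)(w-N-1)^{y_1}=1+O(|\Im w|^{-1/2}).
 \]
 As $N\to\infty$, the left-hand side tends to $R(w)e^{\pm\pi iy_1}$, where $\pm$ is the sign of $\Im w$.
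 Consequently $R$ is a rational function of $x=e^{2\pi iw}$ whose only possible pole is $x=1$,
 with the values $e^{-\pi iy_1}$ at $x=0$ and $e^{\pi iy_1}$ at $x=\infty$.
 The M\"obius transformation $\kappa$ sends $1$, $0$, $\infty$ to $\infty$, $1/2$, $-1/2$,
 and the lemma follows.
\end{proof}

\begin{lem}\label{lem:limit}
 Let $Y_{M,N}$ be the product of the $Y(\lambda)$ over $\lambda\in\Lambda_{M,N}$ in decreasing order,
 and let $p\in\mathfrak{A}$ satisfy $py_1=0$. Then
 \begin{equation}\label{eq:rows}
  \lim_{N\to\infty}pY_{M,N}=pR(M\tau)\cdots R(\tau)H_+(0),
 \end{equation}
 and the right-hand side converges as $M\to\infty$.
 In particular, the limit \eqref{eq:G} exists for every admissible index.
\end{lem}

\begin{proof}
 Insert $N^{y_1}N^{-y_1}$ between consecutive rows of the lattice and use $p=pN^{-y_1}$.
 This gives \eqref{eq:rows}.
 With $q=e^{2\pi i\tau}$, Lemma~\ref{lem:row} gives $R(\mu\tau)=e^{-\pi iy_1}+O(|q|^\mu)$, whence
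 \[
  e^{\pi i\mu y_1}R(\mu\tau)e^{-\pi i(\mu-1)y_1}=1+O(|q|^{\mu/2}).
 \]
 The product of these elements converges, and $pe^{\pi iMy_1}=p$, so the second assertion holds.

 Given a nonempty admissible index $\ve{k}$, take the algebra of square matrices of size $r+1$
 with matrix units $E_{j,j'}$, and put $y_k=\sum_{j:\,k_j=k}E_{j,j+1}$ and $p=E_{1,1}$.
 Then $py_1=0$, and the $(1,r+1)$ entry of $Y_{M,N}$ is the finite sum in \eqref{eq:G}.
\end{proof}

\subsection{Reduction of the Eisenstein case to the $q$-case}
We apply the preceding subsection to
\[
 y_1=dE_{2,1},\qquad y_2=cI,\qquad y_3=E_{1,2},\qquad p=E_{1,1}.
\]
To do so, we truncate $\C[[\alpha,\beta]]$ in an arbitrarily high degree,
so that the algebra of $2\times2$ matrices over it is finite-dimensional.
Put
\[
 H=H_+(0),\qquad\varpi=-2\pi i,\qquad\rho(\alpha)=-4\sinh^2\pi\alpha,
\]
and abbreviate $z=z(e^{2\pi iw})$ and $\kappa=\kappa(e^{2\pi iw})$.
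Then $\varpi\kappa=\pi\cot\pi w$ and $\varpi^2z=\pi^2/\sin^2\pi w$,
and the product formula for the sine gives
\begin{equation}\label{eq:sine}
 \prod_{\nu\in\Z}\biggl(1+\frac{\alpha^2}{(w+\nu)^2}\biggr)=1+\rho(\alpha)z.
\end{equation}
Note also that
\begin{equation}\label{eq:det}
 \det Y(w)=\biggl(1+\frac{(\alpha+\beta)^2}{w^2}\biggr)\biggl(1+\frac{(\alpha-\beta)^2}{w^2}\biggr).
\end{equation}
By the classical case of Theorem~\ref{thm:matrix}, the first row of $H$ is given by
\begin{equation}\label{eq:H}
 H_{1,1}=\frac{\sinh\pi\alpha\,\sinh\pi\beta}{\pi^2\alpha\beta},\qquad H_{1,2}=H_{1,1}\Sigma_0,
\end{equation}
where $\Sigma_0$ is the series $\Sigma$ of the classical case.
In particular, $H_{1,1}$ is invertible, and we can factor
\[
 H=LB,\qquad
 L=\begin{pmatrix}1&0\\H_{2,1}/H_{1,1}&1\end{pmatrix},\qquad
 B=\begin{pmatrix}H_{1,1}&H_{1,2}\\0&\det H/H_{1,1}\end{pmatrix}.
\]

The next proposition says that an entire row of the lattice acts as a single step of the $q$-case,
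with new parameters.

\begin{prop}\label{prop:normal}
 Put $\xi'=\rho(\alpha)$, $\eta'=\rho(\beta)$ and $\Delta=\diag(\varpi^3H_{1,1}^2,1)$. Then
 \[
  (L\Delta)^{-1}R(w)L\Delta
  =\begin{pmatrix}1+(\xi'+\eta')z&z\kappa\\4\xi'\eta'\kappa&1+(\xi'+\eta')z\end{pmatrix}.
 \]
\end{prop}

\begin{proof}
 Since $y_1^2=0$ and $z=\kappa^2-1/4$, Lemma~\ref{lem:row} gives
 \[
  R(w)=I+\varpi y_1\kappa+R_2z+R_3z\kappa
 \]
 with matrices $R_2$ and $R_3$ independent of $w$.
 On $2\times2$ matrices the adjugate is linear and reverses products, and we have
 $\adj Y(w)=Y(-w)$ and $\adj N^{-y_1}=N^{y_1}$.
 Hence $H_-(w)=\adj H_+(-w)$ and $R(-w)=\adj R(w)$.
 As $z$ is even in $w$ and $\kappa$ is odd, we get $R_2=\adj R_2$, so $R_2=c'I$ for a scalar $c'$.
 The coefficient of $w^{-3}$ in $R(w)=H_+(w)Y(w)H_-(w)$ shows that
 \[
  R_3=\varpi^3HE_{1,2}\adj H=\varpi^3L(BE_{1,2}\adj B)L^{-1}=\varpi^3H_{1,1}^2LE_{1,2}L^{-1}.
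 \]
 Because $L$ commutes with $y_1$, it follows that
 \[
  (L\Delta)^{-1}R(w)L\Delta=\begin{pmatrix}1+c'z&z\kappa\\d'\kappa&1+c'z\end{pmatrix},
  \qquad d'=\varpi^4H_{1,1}^2d.
 \]
 By \eqref{eq:H}, we have $d'=4\xi'\eta'$.

 To find $c'$, take determinants and use \eqref{eq:sine} and \eqref{eq:det}:
 \[
  (1+c'z)^2-d'z\Bigl(z+\frac14\Bigr)=\bigl(1+\rho(\alpha+\beta)z\bigr)\bigl(1+\rho(\alpha-\beta)z\bigr).
 \]
 The coefficients of $z$ give
 \[
  2c'-\xi'\eta'=\rho(\alpha+\beta)+\rho(\alpha-\beta)
  =4-4\cosh2\pi\alpha\,\cosh2\pi\beta=2\xi'+2\eta'-\xi'\eta',
 \]
 and so $c'=\xi'+\eta'$.
\end{proof}

\begin{lem}\label{lem:rowsum}
 For $w\notin\Z$, we have
 \[
  \sum_{\lambda\in w+\Z}\frac{\lambda^{-3}}{(1+\xi\lambda^{-2})(1+\eta\lambda^{-2})}
  =\varpi^3\det H\cdot\frac{z\kappa}{(1+\xi'z)(1+\eta'z)}.
 \]
\end{lem}

\begin{proof}
 The derivative of $z$ with respect to $w$ is $-2\varpi z\kappa$,
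 so the logarithmic derivative of \eqref{eq:sine} reads
 \[
  \sum_{\lambda\in w+\Z}\frac{\xi\lambda^{-3}}{1+\xi\lambda^{-2}}=\frac{\varpi\xi'z\kappa}{1+\xi'z}.
 \]
 Subtract the corresponding formula for $\eta$. By \eqref{eq:det}, we have
 \[
  \varpi^2(\xi-\eta)\det H=-4\sinh\pi(\alpha+\beta)\sinh\pi(\alpha-\beta)=\xi'-\eta',
 \]
 and cancelling $\xi-\eta$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrix} in the Eisenstein case]
 Let $q=e^{2\pi i\tau}$, and let $\Pi'$ and $\Sigma'$ be the series $\Pi$ and $\Sigma$ of the $q$-case
 with $(\xi,\eta)$ replaced by $(\xi',\eta')$.
 This substitution is permitted because $\xi'$ and $\eta'$ have no constant term.
 By Proposition~\ref{prop:normal},
 \[
  R(M\tau)\cdots R(\t\tau)H=L\Delta Y'_M\Delta^{-1}B,
 \]
 where $Y'_M$ is the matrix $Y_{\{1,\ldots,M\}}$ of the $q$-case with the same substitution.
 The first row of $L$ is $(1,0)$.
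 Therefore \eqref{eq:rows} and the $q$-case show that the first row of $Y_{\Lambda_{M,N}}$ converges to
 \[
  \bigl(\Pi',\ \varpi^3H_{1,1}^2\Pi'\Sigma'\bigr)B
  =H_{1,1}\Pi'\cdot\bigl(1,\ \Sigma_0+\varpi^3\det H\cdot\Sigma'\bigr).
 \]
 Applying \eqref{eq:sine} and Lemma~\ref{lem:rowsum} at $w=\mu\tau$ for each $\mu\ge1$, we see that
 \[
  H_{1,1}\Pi'=\Pi,\qquad\Sigma_0+\varpi^3\det H\cdot\Sigma'=\Sigma,
 \]
 where $H_{1,1}$ and $\Sigma_0$ account for the row $\mu=0$.
\end{proof}

\subsection{Star values and quasimodularity}
\begin{lem}\label{lem:star}
 Regard $\Pi$ as a series $\Pi(c,d)$. For $Z=\zeta_q$ and $Z=G$, we have
 \[
  \sum_{m,n\ge0}Z^\star\bigl(\{2\}^m\sh\{3,1\}^n\bigr)c^md^n
  =\Pi(-c,d)\lim_\Lambda\prod_{\lambda\in\Lambda}
  \frac{1}{\bigl(1-cw_2(\lambda)\bigr)^2-dw_1(\lambda)w_3(\lambda)}.
 \]
\end{lem}

\begin{proof}
 Write $Y(\lambda)=I+W(\lambda)$.
 Allowing equalities among the summation variables replaces $Y(\lambda)$
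 in the proof of Lemma~\ref{lem:transfer} by
 \[
  \sum_{j\ge0}W(\lambda)^j=\frac{\adj\bigl(I-W(\lambda)\bigr)}{\det\bigl(I-W(\lambda)\bigr)}.
 \]
 The numerator is $Y(\lambda)$ with $c$ replaced by $-c$,
 and the denominator is the scalar in the statement.
 Now apply Theorem~\ref{thm:matrix}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:modular}]
 Since $w_{2j}=w_2^j$, we have
 \begin{equation}\label{eq:exp}
  \Pi=\exp\Biggl(\sum_{j\ge1}\frac{(-1)^{j-1}}{j}(\xi^j+\eta^j)Z(2j)\Biggr).
 \end{equation}
 The product in Lemma~\ref{lem:star} has a similar expansion,
 because $w_1w_3=w_2^2$ in the Eisenstein case and $w_1w_3=w_2^2+w_2/4$ in the $q$-case.
 Give $Z(2j)$ weight $2j$.
 The values in (1) and (2) are then polynomials in the $Z(2j)$ with rational coefficients.
 These polynomials have weight at most $2m+4n$, and are homogeneous of that weight when $Z=G$.

 For (1), observe that
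 \[
  z(x)^j=\sum_{l\ge1}\frac{l(l^2-1^2)\cdots\bigl(l^2-(j-1)^2\bigr)}{(2j-1)!}x^l.
 \]
 Hence $\zeta_q(2j)$ is a linear combination of the series $\sum_{l,l'\ge1}l^{2k-1}q^{ll'}$ with
 $1\le k\le j$, each of which is an Eisenstein series of weight $2k$ up to an additive constant.

 For (2), recall that $G(2)$ is quasimodular and that $G(2j)$ is modular for $j\ge2$.
 At $c=0$, both \eqref{eq:exp} and the product in Lemma~\ref{lem:star} involve only the series $G(4j)$.

 For (3), put $c=0$ in Theorem~\ref{thm:matrix}.
 Then $\Pi=\sum_{j\ge0}(d/4)^jZ(\{4\}^j)$ and $\Sigma=\sum_{j\ge0}(-d/4)^jZ(4j+3)$,
 and we take the coefficient of $d^n$ in $\Pi\Sigma$.
\end{proof}

\begin{ex}
 Using $7G(8)=6G(4)^2$, we find
 \[
  G(3,1)=\frac{G(4)}{4},\qquad G(3,1,3)=\frac{G(3)G(4)-G(7)}{4},\qquad G(3,1,3,1)=\frac{G(4)^2}{224}.
 \]
\end{ex}

\section{Proof of Theorem~\ref{thm:key}}\label{sec:proof}
We show that the right-hand side of Theorem~\ref{thm:key} is the first component of a solution
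of the recurrence defined by the matrices $Y(N)$.

\subsection{Addition formulas and product rules}
\begin{defn}
 Define Laurent polynomials
 \[
  s(x)=x+x^{-1}-2=\frac{1}{z(x)},\qquad
  \delta(x)=\frac{x^{-1}-x}{2}=\frac{\kappa(x)}{z(x)},
 \]
 and put $r(x,y)=s(x)\delta(y)+\delta(x)s(y)$.
\end{defn}

\begin{lem}\label{lem:addition}
 We have
 \begin{align*}
  s(xy)\bigl(s(xy)-s(x)-s(y)\bigr)&=2\delta(xy)r(x,y),\\
  s(xy)\delta(y)&=r(x,y)+\delta(xy)s(y).
 \end{align*}
\end{lem}

\begin{proof}
 Put $x=e^{-2a}$ and $y=e^{-2b}$, so that $s(x)=4\sinh^2a$ and $\delta(x)=2\sinh a\cosh a$.
 The hyperbolic addition formulas give
 \begin{align*}
  s(xy)-s(x)-s(y)&=8\sinh a\,\sinh b\,\cosh(a+b),\\
  r(x,y)&=8\sinh a\,\sinh b\,\sinh(a+b),\\
  s(xy)\delta(y)-\delta(xy)s(y)&=8\sinh a\,\sinh b\,\sinh(a+b).
 \end{align*}
 Both identities follow.
\end{proof}

\begin{defn}
 Let $\mathcal{R}=\C[\xi,\eta,\eps]/(\eps^2)$ and $\gamma=1+\eps/2\in\mathcal{R}^\times$.
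 Define $\mathcal{R}$-linear operators on $\mathcal{R}[[t]]$, acting term by term, by
 \begin{align*}
  St^l&=s(q^l)t^l,& S_\pm t^l&=s(\gamma^{\pm1}q^l)t^l,\\
  Dt^l&=\delta(q^l)t^l,& D_\pm t^l&=\delta(\gamma^{\pm1}q^l)t^l.
 \end{align*}
 For $u,v\in\mathcal{R}[[t]]$, put $\langle u,v\rangle=(S_+u)(D_-v)+(D_+u)(S_-v)$.
\end{defn}

\begin{lem}\label{lem:product}
 For all $u,v\in\mathcal{R}[[t]]$, we have
 \begin{align}
  S\bigl(S(uv)-(S_+u)v-u(S_-v)\bigr)&=2D\langle u,v\rangle,\label{eq:p1}\\
  S\bigl(u(D_-v)\bigr)&=\langle u,v\rangle+D\bigl(u(S_-v)\bigr),\label{eq:p2}\\
  S\bigl((D_+u)v\bigr)&=\langle u,v\rangle+D\bigl((S_+u)v\bigr).\label{eq:p3}
 \end{align}
\end{lem}

\begin{proof}
 By bilinearity, we may take $u=t^i$ and $v=t^j$.
 Apply Lemma~\ref{lem:addition} with $x=\gamma q^i$ and $y=\gamma^{-1}q^j$, for which $xy=q^{i+j}$.
 This gives \eqref{eq:p1} and \eqref{eq:p2}, and exchanging $x$ and $y$ gives \eqref{eq:p3}.
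\end{proof}

\subsection{A solution of the recurrence}
From now on, let
\[
 h=\frac{t}{1-t},\qquad u=\sum_{i\ge0}\varphi_i(\xi;\eps)t^i,\qquad
 v=\sum_{j\ge0}\varphi_j(\eta;-\eps)t^j.
\]
Multiplication by $h$ replaces each coefficient of a series by the sum of the preceding ones.

\begin{lem}\label{lem:uv}
 We have $S_+u=\xi hu$ and $S_-v=\eta hv$.
\end{lem}

\begin{proof}
 Since $xz'(x)=2z(x)\kappa(x)$, we have $z(\gamma^{\pm1}q^l)=w_2(l)\pm\eps w_3(l)$ for $l\ge1$.
 By \eqref{eq:telescope}, it follows that
 \[
  s(\gamma q^i)\varphi_i(\xi;\eps)=\xi\sum_{l=0}^{i-1}\varphi_l(\xi;\eps)
 \]
 for $i\ge1$. This also holds for $i=0$, because $s(\gamma)=0$.
 The same argument with $\gamma^{-1}$ applies to $v$.
\end{proof}

\begin{defn}
 Put
 \[
  U=uv,\qquad V=2\xi\,u(D_-v)+2\eta\,(D_+u)v.
 \]
 Let $U_N$ and $V_N$ be the sums of the coefficients of $1,t,\ldots,t^N$ in $U$ and $V$, respectively.
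\end{defn}

\begin{lem}\label{lem:recurrence}
 We have $(U_0,V_0)=\bigl(1,(\xi-\eta)\eps\bigr)$ and, for $N\ge1$,
 \[
  \begin{pmatrix}U_N\\V_N\end{pmatrix}=Y(N)\begin{pmatrix}U_{N-1}\\V_{N-1}\end{pmatrix}.
 \]
\end{lem}

\begin{proof}
 The initial values follow from $\delta(\gamma^{\pm1})=\mp\eps/2$.
 Lemma~\ref{lem:uv} gives
 \[
  (S_+u)v=\xi hU,\qquad u(S_-v)=\eta hU,\qquad 2\langle u,v\rangle=hV.
 \]
 Substituting these into \eqref{eq:p1}, we obtain
 \[
  S(SU-chU)=D(hV).
 \]
 Adding $2\xi$ times \eqref{eq:p2} to $2\eta$ times \eqref{eq:p3}, we obtain
 \[
  SV=chV+dD(hU).
 \]
 Take the coefficient of $t^N$ in these two equations.
 Since $1/s(q^N)=w_2(N)$ and $\delta(q^N)/s(q^N)=w_1(N)$, the result is
 \begin{align*}
  U_N-U_{N-1}&=cw_2(N)U_{N-1}+w_3(N)V_{N-1},\\
  V_N-V_{N-1}&=dw_1(N)U_{N-1}+cw_2(N)V_{N-1},
 \end{align*}
 which is the required recurrence.
\end{proof}

Iterating Lemma~\ref{lem:recurrence} gives $U_N=A_N+(\xi-\eta)\eps C_N$, while by definition
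\[
 U_N=\sum_{i+j\le N}\varphi_i(\xi;\eps)\varphi_j(\eta;-\eps).
\]
This proves Theorem~\ref{thm:key}, and with it Theorem~\ref{thm:main} and Corollary~\ref{cor:modular}.

\end{document}
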